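\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\pa}{\partial}

\begin{document}

\title{Finite Determinacy and Topological Stability\\ of Generic Isotropic Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a $C^\infty$-generic isotropic map from a closed surface to a symplectic four-manifold has finitely many singular points, all finitely determined, and that it is topologically stable among isotropic maps. No assumption is made on the corank. This is the Thom--Mather density theorem for isotropic surfaces, or the topological form of Givental's conjecture on open Whitney umbrellas. The conjecture in its differentiable form is reduced to a problem on isolated real analytic singularities.
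\end{abstract}

\section{Introduction}

A map from a surface to a symplectic four-manifold is {\it isotropic} if it pulls the symplectic form back to zero. Such maps parametrise singular Lagrange surfaces. They occur as Legendre lifts of frontal surfaces, as multivalued solutions of Hamilton--Jacobi equations, and in the study of rational convexity \cite{I92}\cite{NS}.

Givental \cite{Gi} found that the {\it open Whitney umbrella}
\[
(q_1,q_2,p_1,p_2)=(y,\ x^2,\ \tfrac23x^3,\ xy)
\]
persists under isotropic perturbations. He conjectured that the maps having no other singularities are dense among all isotropic maps. For maps of corank at most one this is a theorem of Ishikawa \cite{I92}; see also Zakalyukin \cite{Z}. The transversality and stability theorems of \cite{I96}\cite{I05} are proved under the same hypothesis.

At a point of corank two the space of isotropic jets is singular, and transversality is not available. The Thom--Mather theorem \cite{GWPL} does not help, because isotropic maps have infinite codimension among all maps. Moreover the points of corank two may form a Cantor set, or a curve, or a set on which the map is flat. As far as we know, it has been open even whether a generic isotropic map has isolated singularities.

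In this paper we show that a generic isotropic map is finitely determined at every point and is topologically stable (Theorems \ref{main1}, \ref{main2}). We do not prove Givental's conjecture itself: finitely many points of corank two may remain. We show that the conjecture is equivalent to its special case for finitely determined analytic germs (Corollary \ref{reduction}).

The results are stated in \S\ref{results}. In \S\ref{one} we correct approximately isotropic maps near points of corank at most one. In \S\ref{local} we approximate any isotropic map, on a small square and with uniform estimates, by an analytic one with isolated singularities. The perturbations used there come from Ishikawa's ramification module (see \cite[\S6]{I12}), and the last step is in the spirit of Tougeron's implicit function theorem \cite{T}.

The main difficulty is to join neighbouring approximations across the singular set. In \S\ref{lower} we construct compactly supported perturbations which lower the order of vanishing along a curve, using Gromov's device of passing to the adjoint operator \cite[2.3.8]{Gr}. In \S\ref{join} we deduce a joining theorem by induction on the order, and in \S\ref{finite} we apply it to maps without flat points. Flat points are removed in \S\ref{flat}. There we reparametrise two symplectic factors independently, an idea found in Allcock's work \cite{A}. The main results are proved in \S\ref{proofs}, and \S\ref{problems} lists what remains open.

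Manifolds and maps are $C^\infty$ when nothing else is said.

\section{Isotropic maps and the main results.}\label{results}

Let $M$ be a closed surface and $W$ a symplectic four-manifold. Denote by $I(M,W)$ the space of all isotropic maps $M\to W$, with the $C^\infty$ topology.

The {\it codimension} of $f:M\to W$ is the codimension of $\{df(\xi)+\eta\circ f\}$ in the space of all vector fields along $f$, where $\xi,\eta$ run over the vector fields on $M,W$. A map of finite codimension has finitely many singular points and multiple points, and each of its germs is finitely determined for right-left equivalence \cite{W}.

\begin{Th}\label{main1}
The maps of finite codimension are open and dense in $I(M,W)$.
\end{Th}

We call $f\in I(M,W)$ {\it topologically stable} if every $g\in I(M,W)$ near $f$ equals $h'\circ f\circ h$ for some homeomorphisms $h$ of $M$ and $h'$ of $W$.

\begin{Th}\label{main2}
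The topologically stable maps are open and dense in $I(M,W)$.
\end{Th}

\begin{Cor}\label{reduction}
The following are equivalent.

{\rm (1)} For all $M$ and $W$, the maps whose singular points are open Whitney umbrellas are dense in $I(M,W)$.

{\rm (2)} Every finitely determined real analytic isotropic germ $(\R^2,0)\to\R^4$ is, on some disc about $0$, a $C^\infty$ limit of isotropic maps of corank at most one.
\end{Cor}

These results are derived in \S\ref{proofs} from a local theorem. Let $U\subset\R^2$ be open. For $F=(q,p,z):U\to\R^2\times\R^2\times\R$ we write $f=(q,p)$, and call
\[
\theta_F=dz-p\cdot dq
\]
the {\it defect} of $F$. We call $F$ {\it integral} if $\theta_F=0$. In Darboux coordinates an isotropic map of a disc lifts to an integral map. Affine symplectic transformations of $\R^4$ lift to $\R^5$ preserving the defect, so any component of $f$ can be taken as $q_1$. For $V=(0,v,\zeta)$ we have
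\[
\theta_{F+V}=\theta_F+d\zeta-v\cdot dq .
\]
The functions $\zeta$ with $d\zeta=v\cdot dq$ for some $v$ form the {\it ramification module} of $q$.

\begin{Def}
The {\it order} of $F$ at a point is the least $j\ge1$ with $D^jf\ne0$ there. If there is no such $j$, the point is {\it flat}. We say that $F$ is {\it of finite type} at a point if the $2\times2$ minors of $df$ generate an ideal of finite codimension in the ring of germs. We say that $F$ is {\it $m$-good} at a point if it is of finite type or has order at most $m$ there.
\end{Def}

Thus order one means corank at most one, and $0$-good means of finite type. Being $m$-good is an open condition on the map and the point. Singular points of finite type are isolated.

\begin{Th}\label{localthm}
Let $F$ be integral on $U$ and let $\Lambda\subset U$ be compact. Then $F$ is a $C^\infty$ limit of integral maps which are of finite type on $\Lambda$ and equal $F$ outside a given neighbourhood of $\Lambda$.
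\end{Th}

\begin{Rem}
Applying Theorem \ref{localthm} chart by chart, we see also that maps of finite type are open and dense among the integral maps from $M$ to any contact five-manifold.
\end{Rem}

We fix some conventions. We write $\|\cdot\|_k$ for the $C^k$ norm, $\{g,h\}=g_xh_y-g_yh_x$, and
\[
\mu_m(f)=\max\bigl(|\pa_yf|,\ |\pa_xf|,\ |\pa_x^2f|,\ \dots,\ |\pa_x^mf|\bigr).
\]
On an interval or a rectangle with sides at least $\delta\le1$ we use the interpolation inequality
\begin{equation}\label{interp}
\|g\|_j\le C\bigl(\delta^{-j}\|g\|_0+\delta^{n-j}\|g\|_n\bigr),\qquad j\le n .
\end{equation}

Several statements have the form ``for each $k$ there is $N$ such that, for $0<r<1/N$, \dots''. To prove one, we fix $k$, take a sequence of data with $N\to\infty$, and obtain the conclusion along a subsequence. The index is suppressed, and $C$ denotes constants independent of it. A sequence of functions is {\it tame} if $\|\cdot\|_j=O(r^{-c(j+1)})$ for some $c$ and all $j$. It is {\it negligible} if $\|\cdot\|_j=O(r^n)$ for all $j,n$. Once such a statement is proved, we may use it with a power of $r$ as the parameter. Letting $k$ grow slowly, we then see that tame data and negligible errors lead to a negligible change.

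\section{Correction of the defect at points of order one.}\label{one}

\begin{Lem}\label{correct}
For each $k$ there is $N$ such that the following holds for $0<r<1/N$. Let $\alpha$ be a compactly supported $1$-form with $\|\alpha\|_N\le r^N$. Suppose that $F$ is defined on the $r$-neighbourhood of its support, with $\|F\|_N\le1/r$ and $|df|\ge r$. Then there is a map $H$, with $H-F$ compactly supported in this neighbourhood, such that
\[
\theta_H=\theta_F-\alpha,\qquad \|H-F\|_k\le r^k .
\]
\end{Lem}

\begin{proof}
Write $\alpha$ as a sum of forms supported in discs of radius $r^4/2$. The discs can be divided into a bounded number of classes, in each of which the concentric discs of radius $20r^4$ are disjoint. Treating the classes in turn, we are reduced to one disc.

Choose $q_1$ with $|dq_1|\ge r/2$ at its centre. After a rotation and a dilation by $r^{-4}$, we may take $t=(q_1-\mathrm{const})/\kappa$, with $\kappa\ge r^5/2$, as the first coordinate. We obtain coordinates $(t,s)\in[-10,10]^2$ in which $\|F\|_j=O(r^{-2})$ for all $j$, and $\alpha$ is supported in $[-1,1]^2$. With $u=q_2$ and $w=p_2$,
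\[
\theta_F=(z_s-wu_s)\,ds+(z_t-wu_t-\kappa p_1)\,dt .
\]
Given a compactly supported modification $(\tilde u,\tilde w)$ of $(u,w)$, call $\int(\tilde w\tilde u_s-wu_s)\,ds$ its {\it flux}. It is a function of $t$. It suffices to find a modification, smaller in $C^{k+2}$ than a prescribed power of $r$, whose flux is $a(t)=\int\alpha(\pa_s)\,ds$. Indeed, we then set
\[
\tilde z=z+\int_{-10}^s\bigl(\tilde w\tilde u_s-wu_s-\alpha(\pa_s)\bigr)ds
\]
and solve the $dt$-component of $\theta_H=\theta_F-\alpha$ for $\tilde p_1$.

Let $\sigma=r^L$ with $L$ large. We first arrange, with zero flux, that $|u_s|+|w_s|\ge\sigma$ at a point $(t_\pm,s_\pm)$ of each of the boxes $2\le\pm t\le5$, $2\le s\le5$. Suppose this fails in a box. By (\ref{interp}), $(u_s,w_s)$ is $O(\sigma^{1/2}r^{-2})$ in $C^{k+2}$ there. Replace $(u,w)(t,s)$ by $(u,w)(t,h(t,s))$, where $h$ is a fixed function with values in $[2,5]$, equal to $s$ near the boundary and independent of $s$ on a smaller box. Then add $\sigma$ times a suitable bump function to $u$ in the smaller box. Both changes are small and have zero flux. Now one of $|u_s|,|w_s|$ is at least $\sigma/4$ on the square of radius $\tau=\sigma r^3$ about $(t_\pm,s_\pm)$.

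Let $\psi$ be a bump function on $(-1,1)$, and put $\beta(s)=\psi^{(n)}(s/r)$ with $n$ large compared with $L$. Integration by parts shows that
\[
I_1(t)=\int w\beta'\,ds,\qquad I_2(t)=\int u_s\beta'\,ds
\]
are $O(r^{n-3})$ in every $C^j$ norm, while $c=\int\beta'^2ds\ge1$. Let $A=\tau^{2k+6}$. Let $\chi(t)$ be a cut-off equal to $1$ on $[t_-,t_+]$ and supported within $\tau$ of this interval. The modification
\[
\tilde u=u+A\chi(t)\beta(s),\qquad \tilde w=w+B(t)\beta'(s)
\]
has flux $A\chi I_1+B(I_2+cA\chi)$. Put $E=a-A\chi I_1$ and $B=\chi_0E/(I_2+cA)$, where $\chi_0$ is supported in $[t_-,t_+]$ and equals $1$ on $[t_-+\tau,t_+-\tau]$. The flux still missing is $(1-\chi_0)E$, which is supported within $\tau$ of $t_\pm$. We supply it by adding to $w$ or to $u$ a function of $t$ times $\psi((s-s_\pm)/\tau)$, using the lower bound on $|u_s|$ or $|w_s|$ respectively. This term and $B\beta'$ are $O(r^{n-C})$ in $C^{k+2}$, with $C$ independent of $n$.
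\end{proof}

\section{Local approximation by analytic maps of finite type.}\label{local}

\begin{Prop}\label{analytic}
For each $k$ there is $N$ such that the following holds for $0<\rho<1/N$. If $F$ is integral on $Q=[-\rho,\rho]^2$ and $\|F\|_N\le1/\rho$, then there is an integral map $P$ on $Q$ such that

{\rm (1)} $\|P-F\|_k\le\rho^k$, and $P$ is of finite type on $Q$;

{\rm (2)} $P$ extends holomorphically to the bidisc of radius $2\rho$, and is bounded there by $\rho^{-2}$;

{\rm (3)} the $q$-component of $P$ satisfies $|dq|\ge\rho^N$ on $[-\rho,\rho]\times I$, for some interval $I\subset(\rho/4,\rho/2)$ of length $\rho/N$.
\end{Prop}

We begin with an algebraic lemma. Let $\K$ be a field of characteristic zero, complete for a non-trivial non-archimedean absolute value. Let $T=\K\langle X,Y\rangle$ be the algebra of power series whose coefficients tend to zero, with the maximum norm. It is a two-dimensional noetherian factorial ring, flat over $\K[X,Y]$. Its ideals are closed, and its maximal ideals have finite codimension \cite{BGR}. Call a vector over $T$ {\it primitive} if its entries have no common prime factor. Its entries then generate an ideal of finite codimension.

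\begin{Lem}\label{tate}
Every $F\in T^5$ with $\theta_F=0$ is a limit of such elements for which the vector of the four Jacobians $\{q_i,p_j\}$ is primitive.
\end{Lem}

\begin{proof}
We first make the rank of $df$ equal to two. If $df=0$, add a small multiple of $X$ to $p_1$. If the rank is one, we may assume $dq\ne0$. Take $v\ne0$ with $v\cdot dq=0$. Adding to $p$ a small multiple of one of $v,Xv,Yv$ raises the rank. After a general symplectic transformation close to the identity, both $J=\{q_1,q_2\}$ and $\{p_1,p_2\}$ are non-zero.

For $0\ne\zeta\in T$, define an operator $D_\zeta$ by $D_\zeta(\varphi)\cdot dq=d(\zeta\varphi)$. It has the form
\[
D_\zeta(\varphi)=\varphi v+S(d\varphi),\qquad S(\alpha)\cdot dq=\zeta\alpha,\qquad v=S(d\zeta)/\zeta .
\]
For $\zeta=J^2$ the coefficients $v,S$ have entries in $T$. Among all $\zeta$ with this property choose one with the fewest prime factors, and write $D=D_\zeta$. We claim:

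\smallskip
$(*)$ {\it For each prime $\pi$ and each non-zero vector field $\eta$ with coefficients in the fraction field of $T/\pi$, some polynomial $\varphi$ of degree at most two has $\eta(D\varphi)\not\equiv0\pmod\pi$.}
\smallskip

Otherwise all coefficients of the second order operator $\eta\circ D$ vanish modulo $\pi$. The second order terms give $S=\pi S_1$, and the first order terms give
\begin{equation}\label{first}
\alpha(\eta)\,v+\eta(\pi)\,S_1(\alpha)\equiv0\qquad\text{for all $1$-forms }\alpha .
\end{equation}
Since $\pi$ divides $S$, it divides $\zeta$, say exactly $n\ge1$ times. Then $v\equiv nS_1(d\pi)$. If $\eta(\pi)\equiv0$, (\ref{first}) gives $v\equiv0$. If not, taking $\alpha=d\pi$ gives $(n+1)v\equiv0$. So $\pi$ divides both $v$ and $S_1(d\pi)$. Hence
\[
D_{\zeta/\pi}(\varphi)=\varphi\,(v-S_1(d\pi))/\pi+S_1(d\varphi)
\]
has coefficients in $T$. This contradicts the choice of $\zeta$, and proves $(*)$.

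Next, let $\mathcal V\subset T^4$ be a finite-dimensional affine space over $\K$. Suppose that no prime divides all its elements, and that they are not all proportional. Then the primitive elements are dense in $\mathcal V$. Indeed, given $0\ne A\in\mathcal V$, a general $B\in\mathcal V$ has $A\wedge B\ne0$ and is divisible by no prime dividing $A$. A prime dividing $(1-t)A+tB$ divides $A\wedge B$, and each prime occurs for at most one $t\in\K$.

Apply this to the matrices $d(p+D\varphi)$, $\deg\varphi\le2$. They have no common prime factor by $(*)$. They are not all proportional, since their span over the fraction field contains $dX\otimes S(dX)$ and $dY\otimes S(dY)$. Thus, adding a small $(0,D\varphi,\zeta\varphi)$ to $F$, we make $dp$ primitive, keeping $\{p_1,p_2\}\ne0$.

Finally exchange the roles of $p$ and $q$, and let $D$ be the operator belonging to $p$. For each prime, one of the vector fields $\{\,\cdot\,,p_j\}$ is non-zero modulo it. So the same argument applies to the vectors $\bigl(\{q_i+(D\varphi)_i,p_j\}\bigr)_{i,j}$.
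\end{proof}

\begin{proof}[Proof of Proposition \ref{analytic}]
Take a sequence of data with $N\to\infty$, and a non-principal ultrafilter. In the ultrapower of $\R$, let $\mathcal O$ be the ring of elements bounded by a power of $1/\rho$. Its residue field $\K$ is Robinson's field. It is complete for the absolute value $\exp(-\lim\log|a|/\log\rho)$ \cite{LR}. Being a convex valuation ring of a real closed field, $\mathcal O$ contains a subfield which maps isomorphically onto $\K$. Hence finitely many polynomial identities over $\K$ lift to exact identities between real polynomials, for almost all indices.

The Taylor series of $F(\rho X,\rho Y)$ defines an element of $T^5$ with zero defect. Perturb it by Lemma \ref{tate}. Let $J_1,\dots,J_4$ be the Jacobians $\{q_i,p_j\}$, and $\mathfrak a$ the ideal which they generate.

The polynomials are dense in $T$ and map onto the finite-dimensional space $T/\mathfrak a^4$. So there is a polynomial map $G$, arbitrarily close to our series and congruent to it modulo $\mathfrak a^4$. By the open mapping theorem, the difference is a combination of fourfold products of the $J_i$ with small coefficients. Therefore the Jacobians of $G$ are obtained from the $J_i$ by a matrix close to the identity. From now on $J_i$ denotes the Jacobians of $G$. We have identities
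\begin{equation}\label{ident}
u_0\theta_G=\sum_{|\nu|=3}J^\nu\theta_\nu,\qquad u_1h_1(X)=\sum b_iJ_i,\qquad u_2h_2(Y)=\sum c_iJ_i ,
\end{equation}
where $u_j=1$, the forms $\theta_\nu$ are as small as we please, and $h_1,h_2$ are non-zero polynomials. By flatness, the solutions over $T$ of each of these linear equations are generated by polynomial solutions. So we may take $u_j,\theta_\nu,b_i,c_i$ polynomial, with $u_j$ close to $1$.

Lift $G$ and (\ref{ident}) to the reals. For any prescribed $n$, we obtain a polynomial map within $\rho^n$ of $F(\rho X,\rho Y)$ in $C^k([-1,1]^2)$. On the bidisc of radius $4$ it is $O(1/\rho)$, the $u_j$ are close to $1$, and its defect is $\sum J^\nu\theta_\nu$ with holomorphic $\theta_\nu$ bounded by $\rho^n$.

We remove the defect by Newton's method. By Cramer's rule, $J_i\alpha$ is a combination of the $dq_j,dp_j$ for every $1$-form $\alpha$. So we can write
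\[
\theta_G=\delta p\cdot dq-\delta q\cdot dp ,
\]
where $\delta q,\delta p$ are quadratic in the $J_i$, with coefficients bilinear in $df$ and the $\theta_\nu$. The map $(q+\delta q,\ p+\delta p,\ z+p\cdot\delta q)$ has defect $-\delta p\cdot d(\delta q)$. This is again cubic in the $J_i$, with coefficients quadratic in the $\theta_\nu$ and their derivatives. The new Jacobians are obtained from the old ones by a matrix which differs from the identity by terms of the size of the $\theta_\nu$ and their derivatives.

Repeat this, reducing the radius by $2^{-j}$ at step $j=0,1,\dots$. By Cauchy's estimates, the bounds $\epsilon_j$ for the $\theta_\nu$ satisfy $\epsilon_{j+1}\le(2^j/\rho)^C\epsilon_j^2$. For large $n$, the maps and the products of the matrices converge on the bidisc of radius $2$. The limit $P$ is real and integral, is within $\rho^{n-C}$ of $G$, and its four Jacobians differ from those of $G$ by a matrix close to the identity.

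By (\ref{ident}), their ideal contains $h_1(X)$ and $h_2(Y)$, so $P$ is of finite type. Normalise $h_2$ so that its largest coefficient is $1$. Then $|h_2|\ge c$ on a subinterval of $(1/4,1/2)$ of length $c$, where $c>0$ depends only on the degree. The last identity of (\ref{ident}) gives (3).
\end{proof}

\section{Lowering the order along a curve.}\label{lower}

The next lemma provides elements of the ramification module with bounds which do not deteriorate as $q$ degenerates.

\begin{Lem}\label{gate}
Given $m\ge2$, $k\ge m$ and $D$, there is $c>0$ with the following property. Let $q$ be a polynomial map of degree at most $D$ such that $|q_1-x^m|\le c$ and $|q_2|\le1$ on $[-1,1]^2$. Suppose that $\pa_xq_1$ and $J=\{q_1,q_2\}$ are coprime. Then there is $V=(0,v,\zeta)$, supported in $(-1,1)^2$, such that
\[
d\zeta=v\cdot dq,\qquad\|V\|_k\le1,\qquad\mu_{m-1}(v_2)(0,y_1)\ge c\quad\text{for some }y_1 .
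\]
\end{Lem}

\begin{proof}
Take a sequence of such maps with $q_1\to x^m$. Passing to a subsequence, we may assume that $q$ converges and that $\hat J=J/\|J\|_0$ converges to a polynomial $\hat J_\infty\ne0$. Choose $y_*\in(-1,1)$ such that $\hat J_\infty$ is $x^d$ times a unit near $(0,y_*)$. Let $a\to a_\infty$ be the list of the coefficients of $q$ and $\hat J$.

We seek functions $c_{ij}(y)$ such that, for every $\varphi(y)$, the function
\[
Z=\sum_{i,j=0}^dx^j\,\pa_y^i(c_{ij}\varphi)
\]
has $\{q_1,Z\}$ divisible by $\hat J$. Use Weierstrass division with $a$ as a parameter. Moving all coefficients inside the derivatives, we can write the remainder as
\[
\sum_{l=0}^{d-1}\sum_{i=0}^{d+1}x^l\,\pa_y^i\bigl(L_{li}(c)\varphi\bigr).
\]
Here the $L_{li}$ are linear forms in the $c_{ij}$, involving no derivatives of them, with coefficients analytic in $(a,y)$ near $(a_\infty,y_*)$. There are $d(d+2)$ forms and $(d+1)^2$ unknowns. So for each member of the sequence Cramer's rule gives a non-zero solution of $L_{li}(c)=0$. Along a subsequence it is given by a single analytic vector function $c(a,y)$.

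Finitely many Taylor coefficients $g_1(a),\dots,g_s(a)$ of the entries of $c$ at $y_*$ generate the ideal of all of them. By Krull's theorem $c=\sum g_i(a)h_i(a,y)$, with analytic $h_i$ (compare \cite{DD}). Divide $c$ by $\max|g_i(a)|$. The result is bounded on a fixed complex neighbourhood of $y_*$, and one of finitely many fixed Taylor coefficients has modulus one. So a subsequence has a non-zero limit. Fix $\varphi$, supported close to $y_*$, for which the limit $Z_\infty$ of $Z$ is not zero.

We have
\[
\pa_xq_1\,\{Z,q_2\}+\pa_xq_2\,\{q_1,Z\}=J\,\pa_xZ .
\]
By coprimality, the coefficient of each derivative of $\varphi$ in $\{Z,q_2\}$ is also a holomorphic multiple of $\hat J$. All the quotients converge, by the maximum principle in $x$. Take a cut-off $\chi(x)$ with small support, equal to $1$ near $0$, and set
\[
\zeta=\|J\|_0\,\chi Z,\qquad v_1=\{\chi Z,q_2\}/\hat J,\qquad v_2=\{q_1,\chi Z\}/\hat J .
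\]
These functions satisfy $d\zeta=v\cdot dq$. They are smooth and converge in $C^\infty$, since $\hat J_\infty\ne0$ on $\operatorname{supp}\chi'\times\operatorname{supp}\varphi$.

Near $x=0$ the limit of $v_2$ is $mx^{m-1}\pa_yZ_\infty/\hat J_\infty$. Now $\pa_yZ_\infty$ is a non-zero polynomial in $x$ of degree at most $d$. Hence, in the limit, $\pa_x^jv_2(0,\cdot)\not\equiv0$ for some $j\le m-1$. If $j=0$, then also $\pa_yv_2(0,\cdot)\not\equiv0$, because the support is compact. Multiplying $V$ by a fixed constant finishes the proof.
\end{proof}

\begin{Cor}\label{scaled}
Let $k\ge m\ge2$, $b=2k+m+1$ and $n>m+1$. The following holds when $\ell$ is small in terms of $m,k,D$. On the square of radius $\ell$ about $(0,y_*)$, suppose that
\[
|q_1-x^m-\mathrm{const}|\le\ell^{m+1},\qquad|q_2|\le1/\ell,
\]
and that $q$ is within $\ell^n$, in $C^{k+1}$, of a polynomial map of degree at most $D$. Then there is $V=(0,v,\zeta)$, supported in the square, such that
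\[
\|V\|_k\le\ell^k,\qquad\|d\zeta-v\cdot dq\|_k\le\ell^n,\qquad\mu_{m-1}(v_2)(0,y_1)\ge\ell^b\quad\text{for some }y_1 .
\]
\end{Cor}

\begin{proof}
Let $\tilde q$ be the polynomial map. Adding an arbitrarily small multiple of $y$ to $\tilde q_1$ makes its two partial derivatives coprime. Adding such a multiple of $x$ to $\tilde q_2$ then gives the coprimality required in Lemma \ref{gate}. Apply the lemma to $\bigl(\ell^{-m}(\tilde q_1-\mathrm{const}),\ \ell\tilde q_2/2\bigr)$ in the rescaled variables, and multiply the result by $\ell^{2k+m}$.
\end{proof}

It is essential below that $b$ does not depend on $D$ or $n$.

\section{Joining of integral maps.}\label{join}

\begin{Th}\label{joining}
Let $m\ge1$. For each $k>m$ there is $N$ such that the following holds for $0<r<1/N$. Let $F,F'$ be integral on $[a-r,a'+r]\times[0,r]$, with
\[
\|F\|_N\le1/r,\qquad\|F-F'\|_N\le r^N,\qquad\mu_m(f)\ge r .
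\]
Then there is an integral map $H$ on $[a,a']\times[0,r]$, equal to $F$ near $y=0$ and to $F'$ near $y=r$, with $\|H-F\|_k\le r^k$. Moreover:

{\rm (i)} $H(x,\cdot)=F(x,\cdot)$ whenever $F=F'$ on $[x-r,x+r]\times[0,r]$;

{\rm (ii)} if $m\ge2$ and $F,F'$ are $(m-1)$-good, then so is $H$.
\end{Th}

We call this statement $(\mathrm J_m)$, and say that $H$ {\it joins} $F$ to $F'$. Note that $H$ has order at most $m$ everywhere. A join made on a thinner strip extends by $F$ below and by $F'$ above.

For $(\mathrm J_1)$, interpolate between $F$ and $F'$ by a cut-off in $y$. Multiply the defect by a cut-off in $x$, and remove it by Lemma \ref{correct}. In the rest of the section we assume $(\mathrm J_{m-1})$ and prove $(\mathrm J_m)$.

\medskip\noindent{\it Reduction to one derivative.}
On each interval of length $O(r^3)$, one of the derivatives occurring in $\mu_m$, of one component of $f$, is at least $r/4$ in absolute value. Hence we can choose points $x_i$, at consecutive distances between $r^3$ and $3r^3$, such that $|df|\ge r^C$ for $|x-x_i|\le r^C$, $0\le y\le r^C$.

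Suppose we have joins $H_i$ over slightly enlarged intervals $[x_i,x_{i+1}]$, made in the middle third of the strip $0\le y\le r^C$, with $H_i=F$ if $F=F'$ there. Interpolate between $H_{i-1}$ and $H_i$ near $x_i$, and remove the defect by Lemma \ref{correct}. This affects only points of order one, and gives $H$ with (i). If the large derivative is not $\pa_x^m$, then $(\mathrm J_{m-1})$ provides $H_i$.

After rescaling $x$ and renaming $r$, it therefore remains to treat the following case: $F$ is tame and $F-F'$ is negligible on $[-3,3]\times[0,r]$, and $|\pa_x^mq_1|\ge r$. We need a join over $[-1,1]$ satisfying (ii). The few joins made below shorten the $x$-interval by amounts which we ignore.

\medskip\noindent{\it Normalisation.}
Suppose that, along a subsequence, $\mu_{m-1}(f)\ge r^C$ on some segment $[-2,2]\times\{y\}$. Then $(\mathrm J_{m-1})$ applies on a thin strip, and we are done. So assume that $\sup_y\min_{|x|\le2}\mu_{m-1}(f)$ is negligible. Then $\pa_x^{m-1}q_1$ vanishes on a tame curve $x=\xi(y)$. Expand
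\[
f=\sum_{j<m}a_j(y)(x-\xi)^j+(x-\xi)^mR(x,y),\qquad e(y)=|a_0'(y)|+\sum_{1\le j<m}|a_j(y)| .
\]
Since $|x-\xi|\le\mu_{m-1}(f)/r$, we have at every point
\begin{equation}\label{mu-e}
\mu_{m-1}(f)(x,y)\ge r^Ce(y).
\end{equation}
In particular $\sup e$ is negligible. By (\ref{interp}), the functions $a_0',a_1,\dots,a_{m-1}$ are negligible.

Changing the signs of $q_1,p_1$ if necessary, assume that the first component $R_1$ of $R$ is positive. Take $(x-\xi)R_1^{1/m}$ as a new coordinate, again called $x$. This change and its inverse are tame, and (\ref{mu-e}) persists. We work on a rectangle in the new coordinates, with $0\le y\le h$, where $h$ is a power of $r$. For $y_0\in(0,h/3)$ let $q^\circ$ be the $q$-component of $a_0(y_0)+(x-\xi)^mR$, expressed in the new coordinates. Thus
\[
q^\circ=\mathrm{const}+\bigl(x^m,\ x^mQ(x,y)\bigr),
\]
and $q-q^\circ$ is a combination of $a_0-a_0(y_0),a_1,\dots,a_{m-1}$ with tame coefficients.

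We record two facts. First, let $G=(q,p,z)$ be any map with the same $q$ as $F$. For $y\ge y_0$ define $G^\circ=(q^\circ,p_1^\circ,p_2,z^\circ)$ by
\begin{align*}
z^\circ&=z(x,y_0)-\sum_{j=1}^{m-1}\frac{x^j}{j!}\,\pa_x^jz(0,y_0)+\int_{y_0}^yp_2\,\pa_yq_2^\circ\,dy,\\
p_1^\circ&=(\pa_xz^\circ-p_2\,\pa_xq_2^\circ)/(mx^{m-1}).
\end{align*}
Then $G^\circ$ is smooth and integral. Put $\theta^\circ=\theta_G+p\cdot d(q-q^\circ)$. The Taylor coefficients removed from $z$ are derivatives of $\theta^\circ(\pa_x)$, and
\[
\pa_y(z-z^\circ)=\theta^\circ(\pa_y),\qquad mx^{m-1}(p_1-p_1^\circ)=\pa_x(z-z^\circ)-\theta^\circ(\pa_x).
\]
So on every strip $y_0\le y\le y'$, with $C$ depending on $j$,
\begin{equation}\label{model}
\|G^\circ-G\|_j\le r^{-C}\,\|\theta_G+p\cdot d(q-q^\circ)\|_{j+m} .
\end{equation}

Secondly, let $V$, $\ell$, $b$, $y_1$ be as in Corollary \ref{scaled}. On the strip $|y-y_1|\le\ell^{b+2}$, suppose that $\|F+V\|_m\le1/\ell$, and that $\|q-q^\circ\|_m$ and $\mu_{m-1}(f)(0,y_1)$ are at most $\ell^{b+3}$. Then
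\begin{equation}\label{opened}
\mu_{m-1}(q,p+v)\ge\ell^{b+2}\qquad\text{on this strip.}
\end{equation}
For $|x|\le\ell^{b+2}$ this follows from the bound on $\mu_{m-1}(v_2)$. For larger $|x|$ it follows from $\pa_x^{m-1}q_1^\circ=m!\,x$.

The main step is a one-sided correction.

\begin{Lem}\label{oneside}
For each $k>m$ there is $C$ such that the following holds for all $n$. Let $V^*=(0,v^*,\zeta^*)$ vanish for $y\le h/3$. Suppose that $\|V^*\|_{k+m}$ is bounded by a power of $1/r$, and that $\|\theta_{F+V^*}\|_{k+m}\le r^n$. Then there is an integral map $H_-$, equal to $F$ near $y=0$, with
\[
\|H_--F-V^*\|_k=O(r^{n-C}).
\]
If $F$ is $(m-1)$-good, then so is $H_-$.
\end{Lem}

\begin{proof}
Suppose first that $e\equiv0$ on $[h/10,h/5]$, and take $y_0=h/10$. By (\ref{model}), $(F+V^*)^\circ=F$ on this strip. So we take $H_-=(F+V^*)^\circ$, extended by $F$ below. In this case $F$ has a curve of points of order $m$, so it is not $(m-1)$-good.

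Otherwise we work at a scale determined by $e$. Let $k_1\ge k$ be the number $N$ of $(\mathrm J_{m-1})$ for $k$. Let $k_2>k_1+m$ be at least the number $N$ of Lemma \ref{correct} for $k_1$. Put
\[
b=2k_2+m+1,\qquad L=2(b+3)k_1+3 .
\]
There is $y_0\in(0,h/4)$ such that $\epsilon=e(y_0)>0$ and
\[
e\le\epsilon^{1/2}\quad\text{on }[y_0,y_0+\rho],\qquad\rho=\epsilon^{1/(4L)} .
\]
To find it, start at a point of $[h/10,h/5]$ with $e>0$. Whenever the condition fails, move to a point where it is violated. Each move replaces $\rho$ by at least $\rho^{1/2}$. Since $\sup e$ is negligible, the process stops, and the total displacement is negligible.

The number $\rho$ is negligible too, so any fixed power of $1/r$ is less than $1/\rho$. By (\ref{interp}),
\begin{equation}\label{near}
\|q-q^\circ\|_{k_2}\le\rho^L,\qquad\mu_{m-1}(f)(0,y)\le\rho^L\qquad(y_0\le y\le y_0+\rho).
\end{equation}

Apply Proposition \ref{analytic} on the square of radius $\rho$ about $(0,y_0)$, with a large exponent in place of $k$. We obtain $P$, an interval $I$, and a fixed number $N_0\ge L$ in place of $N$. Interpolate between $P$ and $F$ in $\rho/2\le|x|\le3\rho/4$. There $|\pa_xq_1|\ge\rho^m$, so Lemma \ref{correct} removes the defect. We get an integral map $E$ on the strip $y_0\le y\le y_0+3\rho/4$ with
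\[
\|E-F\|_{k_2+1}\le\epsilon^{2k_1}.
\]
It equals $P$ for $|x|\le\rho/4$, equals $F$ for $|x|\ge\rho$, and has order one in between.

Let $\ell=\rho^2$, and let $y_*$ be the midpoint of $I$. By (\ref{near}) and Proposition \ref{analytic}(2), Corollary \ref{scaled} applies to the $q$-component of $P$, with $k_2$ in place of $k$ and with any fixed exponent in place of $n$. It gives $V$ and $y_1$. Near the support of $V$ this component satisfies $|dq|\ge\rho^{N_0}$. Taking the exponent large, we can therefore remove the defect of $E+V$ by Lemma \ref{correct}. This changes only points of order one, and gives an integral map $E'$ with
\[
\|E'-F-V\|_{k_1}\le2\rho^L,\qquad E'=E\ \text{ for }y\le y_0+\rho/4 .
\]

Let $G$ be $F+V+V^*$ with an arbitrarily small linear function added to $p_2$. By Sard's theorem we can choose it so that $dp_2\ne0$ along $x=0$. Then $G^\circ$ has order one everywhere. By (\ref{model}) and (\ref{near}),
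\[
\|G^\circ-F-V\|_{k_1}\le\rho^{L-1}\qquad(y_0\le y\le y_0+\rho),
\]
and $\|G^\circ-F-V^*\|_k=O(r^{n-C})$ for $y_0\le y\le h$.

Now use $(\mathrm J_{m-1})$ twice. By (\ref{mu-e}) it joins $F$ to $E'$ on the strip of width $\epsilon^2$ above $y_0$, with parameter $\epsilon^2$. By (\ref{opened}) and the choice of $L$, it joins $E'$ to $G^\circ$ on the strip of width $\ell^{b+3}$ above $y_1$, with parameter $\ell^{b+3}$. The result is $H_-$. At each of its points of order $m$, its germ is that of $F$ or of $P$. This proves the last assertion.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{joining}]
Let $k_1\ge k$ be the number $N$ of $(\mathrm J_{m-1})$ for $k$. Take for $\ell$ a fixed high power of $r$. Since $q$ is tame, its Taylor polynomials approximate it to any fixed order in $\ell$ on the square of radius $\ell$ about $(0,h/2)$. Apply Corollary \ref{scaled} there, with $k_1+m$ in place of $k$. For any $n$ we obtain $V^*$ such that $F+V^*$ and $F'+V^*$ have defects $O(r^n)$. Moreover (\ref{opened}) holds, with $b$ independent of $n$.

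Apply Lemma \ref{oneside}, with $k_1$ in place of $k$, to $F$. Apply it also to $F'$, in its own normalised coordinates and with the direction of $y$ reversed. We get integral maps $H_-$ and $H_+$, equal to $F$ near $y=0$ and to $F'$ near $y=h$ respectively. Both are within $O(r^{n-C})$ of $F+V^*$ in $C^{k_1}$. For large $n$, $(\mathrm J_{m-1})$ joins $H_-$ to $H_+$ inside the strip of (\ref{opened}). The result is within $O(\ell^k)$ of $F$ in $C^k$, and satisfies (ii).
\end{proof}

\section{Maps without flat points.}\label{finite}

\begin{Prop}\label{noflat}
Theorem \ref{localthm} holds if $F$ has no flat point on $\Lambda$.
\end{Prop}

\begin{proof}
The map is $m$-good on $\Lambda$ for some $m\ge1$. We show that it can be made $(m-1)$-good. By openness and compactness, it suffices to do this on a fixed small neighbourhood of a point of order $m$, by a perturbation as small as we please in $C^k$. We may assume $\pa_x^mq_1\ne0$ near the point.

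Let $m=1$. Use coordinates $(t,s)$ with $t=q_1$, as in \S\ref{one}. Add small multiples of $s$ to $u$ and $w$, so that $0$ is a regular value of $(u_s,w_s)$. Recover $z$ from $z_s=wu_s$, and then $p_1$. The new integral map is of finite type, since $u_s$ and $w_s$ are among its minors. Interpolate between it and $F$ outside the neighbourhood, and apply Lemma \ref{correct}.

Let $m\ge2$. Choose coordinates in which $\pa_x^{m-1}q_1$ vanishes exactly on $x=0$. Let $\rho\to0$, $r=\rho^{m+1}$ and $y_i=ir$. Proposition \ref{analytic} gives maps $P_i$ on the squares of radius $\rho$ about $(0,y_i)$, differing from $F$ by any prescribed power of $\rho$.

Each of the intervals $\pm[\rho/2,3\rho/4]$ contains a point $x$ with $|\pa_xq_1(x,y_i)|\ge c\rho^{m-1}$. Half of this bound holds within distance $10r$. Interpolate there between $P_i$ and $F$, and apply Lemma \ref{correct}. We get integral maps $F_i$ on the strips $|y-y_i|\le2r$, equal to $P_i$ for $|x|\le\rho/4$ and to $F$ for $|x|\ge\rho$. They are $(m-1)$-good, because $\pa_x^{m-1}q_1\ne0$ for $|x|\ge\rho/4$.

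By Theorem \ref{joining}, join $F_i$ to $F_{i+1}$ on $[y_i,y_{i+1}]$. Join the first and the last of them to $F$, outside the neighbourhood. By (i) the perturbation has compact support, and by (ii) the result is $(m-1)$-good on the neighbourhood.
\end{proof}

\section{Elimination of flat points.}\label{flat}

Near a flat point the map is so small that we can cut out a piece and replace it altogether. By a {\it homotopy} of integral curves $[-3,3]\to\R^5$ we mean an integral map $\Gamma(x,y)$ on $[-3,3]\times[-1,1]$ which is independent of $y$ near the boundary.

\begin{Lem}\label{homotopy}
Let $\gamma_0,\gamma_1$ be integral curves which coincide, and are immersions, on $2\le|x|\le3$. Suppose that their $(q,p)$-components are bounded by $\eta\le1$ in $C^{k+5}$. Then the following homotopies exist, with $\|d\Gamma\|_k\le C\eta$ and $C$ depending only on $k$:

{\rm (a)} a homotopy from $\gamma_0$ to an immersion;

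{\rm (b)} if $\gamma_0,\gamma_1$ are immersions, a homotopy between them through immersions.
\end{Lem}

\begin{proof}
By the scaling $(q,p,z)\mapsto(q/\eta,p/\eta,z/\eta^2)$ we may take $\eta=1$. After a unitary transformation, the velocity of $f$ at $x=5/2$ is along the $q_1$-axis. Reparametrise both curves by an isotopy supported in $(2,2.7)$. Let its end map fix $5/2$ and be linear with slope $\epsilon$ on a fixed interval about $5/2$. The derivatives of the isotopy can be bounded independently of $\epsilon$. On that interval $q_1'\ne0$, while $f'$ and $q_2'/q_1'$ tend to zero in $C^\infty$ as $\epsilon\to0$.

Now add $\varphi(x)(-q_2'/q_1',1)$ gradually to $p$, where $\varphi$ is supported in the interval and $\varphi'=1$ on a smaller interval $I$. This is an integral homotopy which preserves immersions. Afterwards $f'$ is close to a fixed unit vector on $I$.

Choose a symplectic splitting $f=(\alpha,\beta)$, with $\alpha=(q_1,p_1)$ and $\beta=(q_2,p_2)$ in new coordinates, such that $q_1',q_2'\ge1/3$ on $I$. It can be chosen in a fixed bounded open set of splittings. By Sard's theorem we may also assume, for both curves, that $\alpha'$ and $\beta'$ vanish only where $f'$ does. We use two moves.

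(S) Write $z=A+B$, where $dA=p_1dq_1$ and $dB=p_2dq_2$. For an isotopy $h_y$, the map $(\alpha\circ h_y,\ \beta,\ A\circ h_y+B)$ is integral. We fix an isotopy, supported in $(-3,3)$, whose end map sends $[-2.9,2.9]$ into $I$. After this move $q_1'\ge c>0$ on $[-2.9,2.9]$.

(L) Suppose that $q_1'\ge c$ on $[-2.9,2.9]$. Any homotopy $(u,w)(x,y)$ of $\beta$ supported there lifts to an integral homotopy with $q_1$ fixed, by
\[
z_y=wu_y,\qquad p_1=(z_x-wu_x)/q_1' .
\]
The loop $(u,w)+\bigl(\chi(x)(1-\cos t),\ g(x)\sin t\bigr)$ changes $z$ by $\pi\chi g$. Hence any change of $(\beta,z)$ supported in $[-2.8,2.8]$ can be realised.

Move (S) proves (a). For (b), apply (S) to $\gamma_0$, change $\beta_0$ into $\beta_1$ by (L), and undo (S). The resulting curve has the same $\beta$ as $\gamma_1$, and agrees with $\gamma_1$ for $|x|\ge2.8$. Apply (S) to both curves with the roles of $\alpha$ and $\beta$ exchanged, and connect the results by (L). All the curves which occur are immersions.
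\end{proof}

We insert these homotopies as follows. Let $F$ be integral on $[-4,4]^2$. Let $0\le b(x)\le2$ be supported in $(-2,2)$, and let $\Gamma$ be a homotopy from $F(x,-b(x))$ to $F(x,b(x))$. Put $\sigma=1/1000$. Fix a function $\psi(x,s)$, odd in $s$, which vanishes on the rectangle $|x|\le3$, $|s|\le2\sigma$, has $\psi_s>0$ elsewhere, and equals $s$ when $|x|\ge3.5$ or $|s|\ge3\sigma$. Define
\begin{equation}\label{surgery}
\tilde F(x,y)=\begin{cases}
\Gamma\bigl(x,\ y/(b(x)+\sigma)\bigr)&\text{if }|x|\le3,\ |y|\le b(x)+\sigma,\\
F\bigl(x,\ \pm b(x)+\psi(x,y\mp b(x))\bigr)&\text{otherwise, where }\pm y\ge0 .
\end{cases}
\end{equation}
This map is smooth and integral, and equals $F$ near the boundary of the square.

We use (\ref{surgery}) on rectangles within distance $O(\rho)$ of the flat set, in coordinates whose derivatives are bounded by powers of $1/\rho$. There all derivatives of $F$ are $O(\rho^n)$ for every $n$. So, with the homotopies of Lemma \ref{homotopy}, $\tilde F-F$ is also $O(\rho^n)$ in any prescribed $C^k$ norm.

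\begin{Lem}\label{arc}
An integral map can be made an immersion along a given compact smooth arc, by an arbitrarily small perturbation supported near the arc.
\end{Lem}

\begin{proof}
If $F$ is flat on an open disc, it is constant there, and we may add a small bump function to $p_1$. So, extending the arc slightly, we may assume that its ends are not flat points. Take the arc on the $x$-axis, and let $Z$ be its set of flat points.

On a compact part of the arc without flat points, Proposition \ref{noflat} makes the singular points finite in number. A small diffeomorphism then moves them off the arc. So, given $\rho$, we may assume that $F$ is an immersion at the points of the arc at distance at least $\rho$ from $Z$.

For each component $S$ of the $2\rho$-neighbourhood of $Z$ in the arc, identify $\overline S\times[-\rho,\rho]$ with $[-4,4]^2$, so that the end portions of $S$ of length $\rho$ become $2\le|x|\le4$. Apply (\ref{surgery}) with $b=0$. For $\Gamma$ take the homotopy of Lemma \ref{homotopy}(a) followed by its reverse, so that $\Gamma(\cdot,0)$ is an immersion. Now the arc has no flat point, and the preceding paragraph applies to the whole of it.
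\end{proof}

\begin{proof}[Proof of Theorem \ref{localthm}]
By Proposition \ref{noflat}, it suffices to remove the flat points from $\Lambda$. Tile the plane by squares of radius $\rho$. Consider those which contain a flat point within distance $\rho$ of $\Lambda$. Divide them into $25$ classes, in each of which the concentric squares of radius $4\rho$ are disjoint. Fix $b$ with $b=2$ for $|x|\le3/2$.

We treat the classes in turn. In each enlarged square, rescaled to $[-4,4]^2$, make the map an immersion along the arcs $y=\pm b(x)$, $|x|\le3$, by Lemma \ref{arc}. This perturbation is arbitrarily small, so the flat set stays in an arbitrarily small neighbourhood of itself. Then apply (\ref{surgery}), with the homotopy of Lemma \ref{homotopy}(b).

Afterwards the concentric square of radius $3\rho/2$ contains no flat point. Every flat point of the new map is within $4\sigma\rho$ of a flat point of the previous map. Since $25\cdot4\sigma<1/2$, no flat point is left on $\Lambda$ at the end. The total change tends to zero in $C^k$ as $\rho\to0$.
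\end{proof}

\section{Proofs of the main results.}\label{proofs}

We use two standard results on arbitrary maps; see \cite{W}.

The first is the Mather--Gaffney criterion. An analytic germ $(\R^2,0)\to\R^4$ is finitely determined if its complexification is an injective immersion off the origin.

The second is the versality theorem, which passes from germs to the closed surface $M$ by a partition of unity. Suppose that the derivatives $\pa f_u/\pa u_j$ of a family $f_u$, $u\in\R^d$, span at $u=0$ the vector fields along $f_0$ modulo $\{df_0(\xi)+\eta\circ f_0\}$. Then the same holds for all small $u$, and every deformation of $f_u$ is induced from the family up to right-left equivalence. A convergent sequence of maps has a subsequence lying on a smooth curve through its limit \cite[2.8]{KM}. Hence every map close to $f_u$ is equivalent to some $f_{u'}$ with $u'$ close to $u$.

\begin{proof}[Proof of Theorem \ref{main1}]
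Openness follows from versality. For density, apply Theorem \ref{localthm} in finitely many charts, so that $f$ is of finite type everywhere.

Near a singular point, the largest minor of $df$ is bounded below by a power of the distance to the point. So we may replace $f$ on a small square by the map of Proposition \ref{analytic}, interpolate near the boundary of the square, and apply Lemma \ref{correct}. No singular point is created in the interpolation zone. Thus we may assume that $f$ is analytic, in suitable charts, near each singular point.

Let $0$ be such a point. The complexified germ is an immersion off $0$, and hence is finite. For general symplectic coordinates $q$ is finite too. Put $J=\{q_1,q_2\}$. We perturb by $(0,v,\zeta)$, where $\zeta=J^2\varphi$ and $d\zeta=v\cdot dq$. Here $\varphi$ is a cut-off times a small real polynomial vanishing to high order at $0$. This preserves finite type and creates no singular point.

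The double points of the germ are the zeros, off the diagonal, of $A=p(x)-p(x')$ on the complex surface $q(x)=q(x')$. The perturbation adds $B=v(x)-v(x')$ to $A$. At a pair $x\ne x'$ with $J(x)\ne0$, the possible values of $B$ span $\mathbf C^2$. So a first perturbation makes $A\not\equiv0$ on every component other than the diagonal. There are then finitely many curves of double points.

Choose the coordinates anew, so that $J(x)$ vanishes identically on none of these curves. For general $\varphi$, $B\not\equiv0$ on each of them, and $A\wedge B\not\equiv0$ on each component other than the diagonal. A double curve for $A+tB$ is one of the finitely many curves in $\{A\wedge B=0\}$, and each of these occurs for at most one $t$. Thus for general small $t$ there is no double curve, and the germ is finitely determined.

Finally, separate the singular values by small translations of the germs, patched by Lemma \ref{correct}. Put the immersed part in general position by perturbing its local generating functions. Then each singular value has a single preimage, and all other multiple points are transverse double points. So $f$ has finite codimension.
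\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Openness is clear. Let $\mathcal U\subset I(M,W)$ be open and non-empty, and take $f\in\mathcal U$ as just constructed. Near each singular point, $f$ is polynomial in suitable coordinates. Adding monomials times cut-offs, we obtain a versal family $f_u$, with $u$ in a small ball $B\subset\R^d$. Its members need not be isotropic.

Let $Y\subset W\times B$ be the image of the family, and let $\Sigma\subset Y$ be the image of the singular and multiple points. The projection $\Sigma\to B$ has finite fibres. Near the singular values of $f$, both sets are semi-algebraic. Elsewhere the family consists of immersions with normal crossings.

Hence $B$ has a finite stratification by connected manifolds $S$, satisfying the frontier condition, with the following property. Over each $S$, the set $\Sigma$ is a covering, and $\Sigma$, $Y\setminus\Sigma$ and the complement of $Y$ form a Whitney stratification whose strata submerse onto $S$. This is obtained by descending induction on $\dim S$, because the Whitney conditions fail only on a semi-algebraic set of smaller dimension.

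By Thom's first isotopy lemma \cite{GWPL}, the triples $(W,Y_u,\Sigma_u)$ with $u\in S$ are homeomorphic. Such a homeomorphism lifts to a homeomorphism between complements of finite sets in $M$, and this extends over the punctures. So the maps $f_u$ with $u\in S$ are topologically equivalent.

Among the parameters $u$ for which $f_u$ is right-left equivalent to some $g\in\mathcal U$, choose one whose stratum $S$ has the largest dimension. Every isotropic map near this $g$ lies in $\mathcal U$, and is equivalent to some $f_{u'}$ with $u'$ near $u$. By maximality and the frontier condition, $u'\in S$. Thus $g$ is topologically stable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reduction}]
Assume (1). Compose a representative of the germ with a map from $M$ to its domain which is a diffeomorphism from some disc onto a neighbourhood of $0$. Applying (1) to the composite gives (2).

Assume (2), and take $f$ as in the proof of Theorem \ref{main1}. Near each singular point, replace $f$ by an approximation of corank at most one. Interpolate on an annulus of regular points, and apply Lemma \ref{correct}. The resulting map has corank at most one everywhere. By \cite{I92}, such a map is a limit of isotropic maps whose singular points are open Whitney umbrellas.
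\end{proof}

\section{Remaining problems.}\label{problems}

\noindent{\it Problem 1:} Prove or disprove statement (2) of Corollary \ref{reduction}. It is all that is left of Givental's conjecture.

\smallskip\noindent{\it Problem 2:} Are topologically stable maps dense among the isotropic maps from a closed three-manifold to a symplectic six-manifold? There the singular points are no longer expected to be isolated, so the analytic approximation of \S\ref{local} needs a substitute.

\end{document}
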